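\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pcoord}{\mathscr P}
\newcommand{\proj}{\mathsf P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Pl\"ucker positivity with several negative parameters]
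{Universal Pl\"ucker positivity\\with several negative parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30; Secondary 05E10, 14M15, 15B48}
\keywords{Universal Pl\"ucker coordinates, Wronski map, Octopus inequality,
Jucys--Murphy elements}

\begin{document}

\begin{abstract}
We prove that the universal Pl\"ucker coordinate $\pcoord^\lambda(\mathbf u)$
of Karp and Purbhoo remains positive semidefinite with $q$ negative
parameters, provided that $\lambda$ contains every partition of $q$ and
$(\sum_{u_r<0}\abs{u_r})(\sum_{u_r>0}u_r^{-1})\le1$. For every $\lambda$,
both the range of $q$ and the constant $1$ are optimal. The case $q=1$
removes the branching-balanced hypothesis from a result of Zhu and gives an
Octopus inequality for every partition. For one negative parameter we also
obtain a refined threshold. It is exact for rows and columns with arbitrary
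weights, and for all rectangles with equal weights.
\end{abstract}

\maketitle

\section{Introduction}

Universal Pl\"ucker coordinates are positive semidefinite when their
parameters are nonnegative; we determine, for each coordinate, how many
parameters can turn negative without destroying this property.

The \textbf{universal Pl\"ucker coordinates} of Karp and
Purbhoo~\cite{KP} are the commuting elements
\[
 \pcoord^\lambda(\mathbf u)
 =\sum_{\substack{X\subseteq[n]\\\abs X=\abs\lambda}}\;
  \sum_{\sigma\in\Sn_X}\chi^\lambda(\sigma)\,\sigma
  \prod_{r\notin X}u_r\in\C[\Sn_n],
\]
where $\chi^\lambda$ is the character of the Specht module $S^\lambda$.
Their joint eigenvalues are the Pl\"ucker coordinates of the spaces of
polynomials with Wronskian $\prod_r(t+u_r)$. We write $Z\succeq0$ when $Z$
acts positive semidefinitely in all unitary representations. Karp and
Purbhoo showed that $\pcoord^\lambda(\mathbf u)\succeq0$ if every
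$u_r\ge0$, and deduced the disconjugacy conjecture and the divisor form of
the secant conjecture. Karp, Mukhin, and Tarasov~\cite{KMT} extended this
positivity to quasi-exponentials.

Negative parameters enter through the \textbf{Octopus inequality}, on which
Caputo, Liggett, and Richthammer~\cite{CLR} based their proof of Aldous's
spectral gap conjecture. Zhu~\cite{Zhu} derived it from the following
result. Let $\lambda\vdash k$, let $f^\lambda=\dim S^\lambda$, and let
$\vartheta(\lambda)$ be the maximum of $f^\mu/((k+1)f^\lambda)$ over the
covers $\mu$ of $\lambda$ in Young's lattice. If
$x_1\ge\cdots\ge x_{n-1}>0$ and $a>0$, then \cite[Theorem~1.1]{Zhu} gives
$\pcoord^\lambda(x_1^{-1},\ldots,x_{n-1}^{-1},-a^{-1})\succeq0$ whenever
\begin{equation}\label{eq:zhu}
 a\ge\frac{\vartheta(\lambda)}{1-\vartheta(\lambda)}\sum_{r=1}^{n-k}x_r.
\end{equation}
In particular, $a\ge\sum_rx_r$ suffices for the \emph{branching-balanced}
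partitions, those with $\vartheta(\lambda)\le1/2$.

We remove this restriction on $\lambda$ and allow several negative
parameters. Define the \textbf{capacity} of a partition by
\[
 q(\lambda)=\min\{ij:\ (i,j)\notin\lambda\}-1,
\]
where $(i,j)$ is the box in row $i$ and column $j$. Equivalently,
$q(\lambda)$ is the largest $q$ such that $\lambda$ contains every
partition of $q$.

\begin{theorem}\label{thm:main}
Let $1\le k\le n$ and $\lambda\vdash k$. Suppose that
$\mathbf u\in\mathbb R^n$ has at most $q(\lambda)$ nonpositive entries and
that
\begin{equation}\label{eq:main}
 \Bigl(\sum_{u_r<0}\abs{u_r}\Bigr)\Bigl(\sum_{u_r>0}u_r^{-1}\Bigr)\le1.
\end{equation}
Then $\pcoord^\lambda(\mathbf u)\succeq0$.

This is sharp for every $\lambda$ and every $n>k$. The constant $1$ cannot
be increased, and if $q(\lambda)+1$ negative entries are allowed, then no
positive constant suffices.
\end{theorem}

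Every nonempty partition has positive capacity, so $a\ge\sum_rx_r$ suffices
for all of them. Consequently, every coordinate except the Wronskian itself
is positive semidefinite to the right of the last critical point of the
Wronskian (Corollary~\ref{cor:wronskian}). We also obtain an Octopus
inequality for $k$-element sets, for every $k$
(Corollary~\ref{cor:octopus}).

For one negative parameter, larger shapes admit a smaller threshold.

\begin{theorem}\label{thm:staircase}
Let $1\le k<n$, and let $\lambda\vdash k$ contain the staircase
$(m,m-1,\ldots,1)$, where $m\ge1$. If $x_1\ge\cdots\ge x_{n-1}>0$ and
\begin{equation}\label{eq:staircase}
 a\ge\frac1m\sum_{r=1}^{n-k-1}x_r+\frac1{m^2}\sum_{r=n-k}^{n-1}x_r,
\end{equation}
then $\pcoord^\lambda(x_1^{-1},\ldots,x_{n-1}^{-1},-a^{-1})\succeq0$.
For $a>0$, condition \eqref{eq:staircase} is also necessary in each of the
following cases:
\begin{enumerate}
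\item $\lambda$ is a row or a column, and the weights are arbitrary;
\item $\lambda$ is a rectangle with shorter side $m$, and the weights are
equal.
\end{enumerate}
\end{theorem}

To compare this with \eqref{eq:zhu}, take $m$ maximal. Then $\lambda$ omits
a box $(i,j)$ with $i+j=m+2$, so it has at most $m+1$ covers. The ratios
defining $\vartheta(\lambda)$ sum to $1$, and hence
$1/m\le\vartheta(\lambda)/(1-\vartheta(\lambda))$. For the rectangle
$(l^m)$ with $l\ge m$, the latter coefficient is $l/m$, and
\eqref{eq:staircase} is never more restrictive than \eqref{eq:zhu}. With
unit weights, \eqref{eq:zhu} asks for $a\ge l(n-k)/m$, whereas the true
threshold is $(l+n-k-1)/m$. For nonrectangular shapes, \eqref{eq:zhu} can
still be the better bound, for instance when $n=k+1$ and the weights are
equal.

For Theorem~\ref{thm:main}, the Pl\"ucker relations reduce the problem to
partitions with only one cover inside the shape of the representation. This
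way of propagating signs is familiar from total positivity; compare the
matrices with all minors negative in~\cite{FvdD}. The remaining case, and
Theorem~\ref{thm:staircase}, are handled by local-to-global estimates in
the spirit of Garland~\cite{Garland}. From~\cite{Zhu} we take the expansion
in isotypic projections and the identity \eqref{eq:branching}. We use
neither \eqref{eq:zhu} nor the Octopus inequality.

\section{Branching identities}\label{sec:branching}

We abbreviate $X\cup\{r\}$ to $X+r$ and $X\setminus\{r\}$ to $X-r$. For
$\kappa\vdash\abs X$, let $\proj_X^\kappa\in\C[\Sn_X]$ be the central
idempotent of $S^\kappa$. Thus, for $\lambda\vdash k$,
\begin{equation}\label{eq:coordinate}
 \pcoord^\lambda(\mathbf u)
 =\frac{k!}{f^\lambda}\sum_{\abs X=k}\proj_X^\lambda\prod_{r\notin X}u_r.
\end{equation}
Twisting by the sign character conjugates all partitions and preserves
positivity.

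The content of the box $(i,j)$ is $j-i$. Let $\Add(\kappa)$ and
$\Rem(\kappa)$ be the sets of contents of the addable and removable boxes
of $\kappa$, and write $\kappa+\alpha$ and $\kappa-\eta$ for the resulting
partitions. The two sets interlace:
$\alpha_1<\eta_1<\alpha_2<\cdots<\eta_p<\alpha_{p+1}$. For $0\le l\le p$,
interlacing gives a partial fraction expansion
\begin{equation}\label{eq:fractions}
 \prod_{h=1}^l\frac{z-\alpha_h}{z-\eta_h}
 =1+\sum_{h=1}^l\frac{b_h}{z-\eta_h},
 \qquad b_h>0,\qquad \sum_{h=1}^lb_h=\sum_{h=1}^l(\eta_h-\alpha_h).
\end{equation}

For $r\notin X$, the Jucys--Murphy element $J_{X,r}=\sum_{h\in X}(h\,r)$
commutes with $\Sn_X$, and it acts by $\alpha$ on the range of
$\proj_X^\kappa\proj_{X+r}^{\kappa+\alpha}$. Once the letters are ordered,
$S^\nu$ has an orthonormal basis $(v_{\mathsf t})$ indexed by standard
tableaux. If $X$ is an initial segment, then $\proj_X^\kappa$ projects onto
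the span of those $v_{\mathsf t}$ in which $X$ fills $\kappa$. If
consecutive letters $r<r'$ have contents $\alpha,\beta$ in $\mathsf t$,
then Young's orthogonal form reads
\begin{equation}\label{eq:young}
 (r\,r')v_{\mathsf t}=\rho\,v_{\mathsf t}+\sqrt{1-\rho^2}\,v_{\mathsf t'},
 \qquad\rho=\frac1{\beta-\alpha},
\end{equation}
where $\mathsf t'$ is obtained by exchanging $r$ and $r'$. See~\cite{OV}
for these facts. Finally, by \cite[Proposition~2.1]{Zhu}, which follows
from Schur's lemma on taking traces,
\begin{equation}\label{eq:branching}
 \sum_{h\in X}\proj_{X-h}^{\kappa-\eta}\proj_X^\kappa
 =w_\kappa(\eta)\proj_X^\kappa,
 \qquad w_\kappa(\eta)=\frac{\abs\kappa\,f^{\kappa-\eta}}{f^\kappa}.
\end{equation}

We need a twisted form of this identity.

\begin{proposition}\label{prop:resolvent}
Let $\kappa\vdash\abs X$, $r\notin X$, and $\eta\in\Rem(\kappa)$. On the
range of $\proj_X^\kappa$,
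\[
 \sum_{h\in X}(h\,r)\proj_{X-h}^{\kappa-\eta}
 =w_\kappa(\eta)\,(J_{X,r}-\eta)^{-1}.
\]
\end{proposition}

\begin{proof}
The sum commutes with $\Sn_X$, so we may multiply it on the left by
$\proj_X^\kappa$. Fix $h$, and order the letters starting with $X-h$, $h$,
$r$. In \eqref{eq:young} for $(h\,r)$, the set $X$ fills different shapes
in $\mathsf t$ and $\mathsf t'$. Hence
\[
 \proj_X^\kappa(h\,r)\proj_{X-h}^{\kappa-\eta}\proj_X^\kappa
 =(J_{X,r}-\eta)^{-1}\proj_{X-h}^{\kappa-\eta}\proj_X^\kappa.
\]
Now sum over $h$ and use \eqref{eq:branching}.
\end{proof}

\begin{corollary}\label{cor:M}
Let $(i,j)$ be an addable box of $\lambda$, with content $\alpha$, and put
\[
 M_+(\alpha)=\sum_{\eta<\alpha}\frac{w_\lambda(\eta)}{\alpha-\eta},
 \qquad
 M_-(\alpha)=\sum_{\eta>\alpha}\frac{w_\lambda(\eta)}{\eta-\alpha},
\]
where $\eta$ ranges over $\Rem(\lambda)$. Then
$M_+(\alpha)-M_-(\alpha)=\alpha$, $M_+(\alpha)\ge j-1$, and
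$M_-(\alpha)\ge i-1$.
\end{corollary}

\begin{proof}
Summing Proposition~\ref{prop:resolvent} over $\eta$ gives the equality.
As it holds for all $\alpha\in\Add(\lambda)$, we recover Kerov's
formula~\cite{Kerov}
\[
 z-\sum_{h=1}^p\frac{w_\lambda(\eta_h)}{z-\eta_h}
 =\frac{\prod_{h=1}^{p+1}(z-\alpha_h)}{\prod_{h=1}^p(z-\eta_h)}.
\]
Let $\alpha=\alpha_{l+1}$. Comparing residues with \eqref{eq:fractions}, we
find for $h\le l$ that
\[
 \frac{w_\lambda(\eta_h)}{\alpha-\eta_h}
 =b_h\prod_{g=l+1}^p\frac{\alpha_{g+1}-\eta_h}{\eta_g-\eta_h}\ge b_h.
\]
The numbers $\eta_h-\alpha_h$, for $h\le l$, are the lengths of the
horizontal boundary segments to the left of column $j$. Thus
$M_+(\alpha)\ge j-1$, and $M_-(\alpha)=M_+(\alpha)-\alpha\ge i-1$.
\end{proof}

The last result of this section supplies strict positivity.

\begin{lemma}\label{lem:strict}
Let $\kappa\subseteq\lambda\subseteq\nu\vdash n$, and let $T\subseteq[n]$
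have size $\abs\kappa$. If $0\ne v\in\proj_T^\kappa S^\nu$, then
$\proj_X^\lambda v\ne0$ for some $X\supseteq T$ of size $\abs\lambda$.
\end{lemma}

\begin{proof}
Order the letters with $T$ first. Let $W$ be the sum of the spaces
$\proj_X^\lambda\proj_T^\kappa S^\nu$ over all such $X$. It is stable under
$\Sn_{[n]\setminus T}$ and contains some $v_{\mathsf t}$. Any two standard
fillings of $\nu/\kappa$ are joined by a chain of standard fillings, each
obtained from the last by exchanging consecutive letters. Since $W$ is also
stable under $\Sn_T$, \eqref{eq:young} shows that
$W=\proj_T^\kappa S^\nu$. So $v$ is not orthogonal to $W$.
\end{proof}

\section{Partitions with a single cover}\label{sec:single}

Fix a decomposition $[n-1]=T\sqcup U$ and weights $x_r>0$ for $r\in U$. Put
$s=\sum_{r\in U}x_r$ and $x_X=\prod_{r\in X\cap U}x_r$. Given
$\lambda\vdash k$, the letters $B,A,C$ always denote sets between $T$ and
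$[n-1]$, of sizes $k-1,k,k+1$ respectively. Define
\[
 G^\lambda=\sum_Ax_A\proj_A^\lambda,
 \qquad
 H^\lambda=\sum_Bx_B\proj_{B+n}^\lambda.
\]
If $u_r=0$ on $T$, $u_r=x_r^{-1}$ on $U$, and $u_n=-a^{-1}$ with $a>0$, then
\eqref{eq:coordinate} becomes
\begin{equation}\label{eq:pencil}
 \pcoord^\lambda(\mathbf u)
 =\frac{k!}{f^\lambda\,a\,x_U}\,(aH^\lambda-G^\lambda).
\end{equation}
These elements commute with one another \cite[Theorem~1.3(i)]{KP}. Letting
$a\to0$, we see that the $G^\lambda$ commute too, so
\begin{equation}\label{eq:product}
 G^\lambda G^\mu\succeq0\qquad\text{for all }\lambda,\mu.
\end{equation}

Fix $\kappa\vdash\abs T$ and $\nu\vdash n$. We work on the space
$E=\proj_T^\kappa S^\nu$, which is preserved by $G^\lambda$, $H^\lambda$,
and $\Sn_{U+n}$. For $\omega\colon\Add(\kappa)\to\mathbb R$ and $r\notin T$,
let $\omega_r=\omega(J_{T,r})$. Put $\Pi^\alpha=\proj_{T+n}^{\kappa+\alpha}$,
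which commutes with every $\proj_{B+n}^\lambda$. On $E$,
\begin{equation}\label{eq:covers}
 H^{\kappa+\alpha}=\Pi^\alpha,\qquad
 \omega_n=\sum_\alpha\omega(\alpha)\Pi^\alpha,\qquad
 \sum_{r\in U}x_r\omega_r=\sum_\alpha\omega(\alpha)G^{\kappa+\alpha}.
\end{equation}

\emph{For the rest of this section, $\lambda$ has exactly one cover
contained in $\nu$.} Let $(i,j)$ be the added box, and let $c=j-i$. Then
$\nu/\lambda$ consists of the boxes of $\nu$ weakly south-east of $(i,j)$.
Dropping the superscript $\lambda$, we have, on $S^\nu$,
\begin{equation}\label{eq:content}
 J_{X,r}\proj_X=c\,\proj_X\qquad(\abs X=k,\ r\notin X).
\end{equation}
For $v\in E$, write $\ip Z=\ip{v,Zv}$, and set
\[
 y_B=\sum_{r\in U\setminus B}x_r\,(r\,n)\proj_{B+r}v.
\]
This vector lies in the range of $\proj_{B+n}$. Define also
\[
 D(\omega)=\sum_Ax_A\sum_{r\in A\setminus T}x_r\,\omega_r\proj_A,
 \qquad
 N_C(\omega)=\sum_{r\in C\setminus T}\proj_{C-r}\,\omega_r.
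\]
In $D(\omega)$, the factors $\omega_r$ and $\proj_A$ commute. Hence $D$ is
monotone in $\omega$, and $D(1)\preceq sG$.

\begin{lemma}\label{lem:local}
The following statements hold on $E$.
\begin{enumerate}
\item[(a)] $\sum_Bx_By_B=(c-J_{T,n})Gv$.
\item[(b)] $G\sum_{r\in U}x_r\omega_r=D(\omega)+\sum_Cx_CN_C(\omega)$.
\item[(c)] Let $\varphi(\alpha)=(\alpha-c)\omega(\alpha)$. If
$N_C(\varphi)\succeq0$ for every $C$, then
\[
 \sum_Bx_B\ip{y_B,\omega_ny_B}\le\ip{D(\omega)}+\sum_Cx_C\ip{N_C(\varphi)}.
\]
\item[(d)] If $\eta\in\Rem(\kappa)$ and $\varphi(\alpha)=(\alpha-\eta)^{-1}$,
then $N_C(\varphi)$ is $c-\eta$ times a positive semidefinite operator.
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand side of (a) is $\sum_Ax_A(J_{A,n}-J_{T,n})\proj_Av$, so
\eqref{eq:content} applies. For (b), expand the product and separate the
terms with $r\in A$ from the others.

For (c), expand the left-hand side over pairs $r,r'\in U\setminus B$. The
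pairs with $r=r'$ contribute $\ip{D(\omega)}$. If $r\ne r'$, put $A=B+r$
and $C=A+r'$. This pair has weight $x_C$, and its operator is
\[
 \proj_A(r\,n)\,\omega_n\,(r'\,n)\proj_{B+r'}
 =\proj_A(r\,n)(r'\,n)\,\omega_{r'}
 =(r'\,n)\proj_A(r\,r')\,\omega_{r'}.
\]
Fix $C$ and $r'$. By \eqref{eq:content}, the sum over $r\in A\setminus T$
is
\[
 (r'\,n)\proj_A(c-J_{T,r'})\,\omega_{r'}=-(r'\,n)\proj_A\,\varphi_{r'}.
\]
Any two boxes added to $\lambda$ inside $\nu$ form a domino starting at
$(i,j)$. Thus \eqref{eq:young} gives $(r'\,n)\proj_A=(J_{C,n}-c)\proj_A$,
and the sum over $r'$ is $-(J_{C,n}-c)N_C(\varphi)$. The operator
$J_{C,n}-c$ commutes with $N_C(\varphi)$ and has eigenvalues $\pm1$ on its
range. This proves (c).

For (d), Proposition~\ref{prop:resolvent} and \eqref{eq:content} give, on $E$,
\[
 w_\kappa(\eta)N_C(\varphi)
 =\sum_{h\in T}\sum_{r\in C\setminus T}(h\,r)\proj_{C-h}\proj_{T-h}^{\kappa-\eta}
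 =\sum_{h\in T}(c-J_{T-h,h})\proj_{T-h}^{\kappa-\eta}\proj_{C-h}.
\]
For $v\in E$, the element $J_{T-h,h}$ acts on $\proj_{T-h}^{\kappa-\eta}v$
by $\eta$. Therefore
\[
 w_\kappa(\eta)\ip{N_C(\varphi)}
 =(c-\eta)\sum_{h\in T}\norm{\proj_{C-h}\proj_{T-h}^{\kappa-\eta}v}^2.
 \qedhere
\]
\end{proof}

We apply the lemma in two situations, according to which neighbours of
$(i,j)$ are missing from $\kappa$.

\begin{lemma}\label{lem:two}
Suppose that $i,j\ge2$ and that $\kappa$ contains neither $(i-1,j)$ nor
$(i,j-1)$. Then $G\preceq sH$ on $E$.
\end{lemma}

\begin{proof}
We use downward induction on $\abs T$. Both operators vanish unless
$\kappa\subseteq\lambda$, so we may assume that $\abs T\le k-2$.

Suppose that $(i-1,j-1)\in\kappa$. This box is removable, so
$c\in\Rem(\kappa)$. Take $\omega(\alpha)=(\alpha-c)^{-2}\le1$ in
Lemma~\ref{lem:local}(c). By part~(d), every $N_C(\varphi)$ vanishes.
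Part~(a) and the Cauchy--Schwarz inequality now give
\[
 \ip G^2
 =\Bigl\lvert\sum_Bx_B\ip{\proj_{B+n}v,(c-J_{T,n})^{-1}y_B}\Bigr\rvert^2
 \le\ip H\ip{D(\omega)}\le s\ip H\ip G.
\]

If $(i-1,j-1)\notin\kappa$, then every cover of $\kappa$ again satisfies
the hypothesis. For $r\in U$, let $G_r$ and $H_r$ be the operators obtained
by moving $r$ from $U$ to $T$. They commute with $\Sn_{T+r}$, so induction
gives $\ip{G_r}\le s\ip{H_r}$ for $v\in E$. It remains to note that
\[
 \sum_{r\in U}x_rG_r=(k-\abs T)\,G,
 \qquad
 \sum_{r\in U}x_rH_r=(k-\abs T-1)\,H.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $i\ge2$ and $\kappa_{i-1}=\kappa_i=j-1$. Let $v\in E$ satisfy
$Gv=aHv$ with $a>0$, and put
\begin{equation}\label{eq:ts}
 t_\alpha=a^2\ip{\Pi^\alpha H},\qquad
 s_\alpha=\ip{G\,G^{\kappa+\alpha}}\qquad(\alpha\in\Add(\kappa)).
\end{equation}
Then $c\notin\Add(\kappa)$, and
$\sum_{\alpha>c}t_\alpha\le\sum_{\alpha>c}s_\alpha$.
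\end{lemma}

\begin{proof}
Index the contents of $\kappa$ as in Section~\ref{sec:branching}, and let
$\alpha_{l+1}$ belong to the addable box in column $j$. This box lies above
row $i$, while the earlier columns have length at least $i$. Hence
\[
 \alpha_1<\eta_1<\cdots<\alpha_l<\eta_l<c<\alpha_{l+1}.
\]
Let $\varphi$ be the function \eqref{eq:fractions}, and let
$\omega(\alpha)=\varphi(\alpha)/(\alpha-c)$. Since $\varphi$ vanishes at
$\alpha_1,\ldots,\alpha_l$, we have $0\le\omega\le\varphi$ on
$\Add(\kappa)$. Moreover, $N_C(1)\succeq0$, so Lemma~\ref{lem:local}(d)
gives $N_C(\varphi)\succeq0$. Parts (c) and (b), with \eqref{eq:covers},
yield
\begin{equation}\label{eq:upper}
 \sum_Bx_B\ip{y_B,\omega_ny_B}
 \le\ip{D(\varphi)}+\sum_Cx_C\ip{N_C(\varphi)}
 =\sum_{\alpha>c}\varphi(\alpha)s_\alpha.
\end{equation}

On the other hand, pairing part~(a) with $\Pi^\alpha v$ gives
\[
 (c-\alpha)\,a\ip{\Pi^\alpha H}
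 =\sum_Bx_B\ip{\proj_{B+n}\Pi^\alpha v,\Pi^\alpha y_B}.
\]
By the Cauchy--Schwarz inequality,
$(\alpha-c)^2t_\alpha\le\sum_Bx_B\norm{\Pi^\alpha y_B}^2$. Multiply by
$\omega(\alpha)$, sum, and use \eqref{eq:upper} to obtain
\[
 \sum_{\alpha>c}(\alpha-c)\varphi(\alpha)\,t_\alpha
 \le\sum_{\alpha>c}\varphi(\alpha)\,s_\alpha.
\]
On $(c,\infty)$, the function $\varphi$ is positive and nonincreasing. The
function $(z-c)\varphi(z)$ is increasing there. This is clear for $l=0$,
and for $l\ge1$ it is the product of positive increasing factors
\[
 (z-\alpha_1)\,\frac{z-\alpha_2}{z-\eta_1}\cdots
 \frac{z-\alpha_l}{z-\eta_{l-1}}\,\frac{z-c}{z-\eta_l}.
\]
So every coefficient on the left is at least $\varphi(c+1)$, and every
coefficient on the right is at most $\varphi(c+1)$. Finally $t_\alpha\ge0$,
and $s_\alpha\ge0$ by \eqref{eq:product}.
\end{proof}

\section{Positivity with several negative parameters}\label{sec:positivity}

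Let $v\in S^\nu$ be a common eigenvector of the $\pcoord^\tau(\mathbf u)$,
with eigenvalues $\Delta^\tau$, and let $d$ be the number of rows of $\nu$.
By \cite[Theorem~1.3(iii) and (v)]{KP}, there is a $d\times(d+\nu_1)$
matrix whose maximal minor in the columns
\[
 I(\tau)=\{\tau_h+d+1-h:\ 1\le h\le d\}
\]
is $\Delta^\tau$, for every $\tau\subseteq(\nu_1^d)$. We shall use the
three-term Pl\"ucker relations and the following standard factorisation.

\begin{lemma}\label{lem:factor}
Suppose that $\Delta^\kappa\ne0$ and that $\Delta^\tau=0$ whenever
$\tau\not\supseteq\kappa$. If $\mu,\pi\subseteq\nu$ and $\mu\cap\pi=\kappa$,
then $\Delta^\kappa\Delta^{\mu\cup\pi}=\Delta^\mu\Delta^\pi$.
\end{lemma}

\begin{proof}
The reduced row echelon form of the matrix has pivot columns $I(\kappa)$
and minors $\Delta^\tau/\Delta^\kappa$. For $\tau\supseteq\kappa$, this
minor splits in block triangular form at every $h$ with
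$\tau_{h+1}\le\kappa_h$. Each empty row of $\tau/\kappa$ contributes $1$,
and each edge-connected component contributes a factor depending on that
component alone. As $\mu\cap\pi=\kappa$, no box of $\mu/\kappa$ shares an
edge with a box of $\pi/\kappa$.
\end{proof}

We keep the notation $T,U,s,E$ of Section~\ref{sec:single}. The next
proposition is the main step.

\begin{proposition}\label{prop:key}
If $\tau$ contains every cover of $\kappa$, then $G^\tau\preceq sH^\tau$ on
$E$.
\end{proposition}

\begin{proof}
Both operators vanish unless $\tau\subseteq\nu$. Let $\mathcal F$ be the
set of partitions inside $\nu$ which contain every cover of $\kappa$, and
assume that it is nonempty. For $\tau\in\mathcal F$, Lemma~\ref{lem:strict},
applied to $T+n$ and each cover of $\kappa$, shows that $H^\tau$ is
positive definite on $E$. Let $a$ be the least number such that
$G^\tau\preceq aH^\tau$ on $E$ for all $\tau\in\mathcal F$. Suppose, for a
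contradiction, that $a>s$.

By minimality, the commuting operators \eqref{eq:pencil} have a common
eigenvector $v\in E$ with $\Delta^\lambda=0$ for some
$\lambda\in\mathcal F$. Choose $\lambda$ maximal with this property. Then
\begin{equation}\label{eq:signs}
 \Delta^\tau\ge0\quad(\tau\in\mathcal F),
 \qquad
 \Delta^\tau>0\quad(\lambda\subsetneq\tau\subseteq\nu).
\end{equation}
Also $\Delta^\kappa<0<\Delta^\nu$, and $\Delta^\tau=0$ unless
$\kappa\subseteq\tau\subseteq\nu$. In particular, $\lambda\ne\nu$ and
Lemma~\ref{lem:factor} applies.

\smallskip
\emph{Step 1: $\Delta^{\kappa+\alpha}\ne0$ for every $\alpha\in\Add(\kappa)$.}
Otherwise $G^{\kappa+\alpha}v=a\Pi^\alpha v$. Since
$0\preceq G^{\kappa+\alpha}\preceq s$,
\[
 a^2\norm{\Pi^\alpha v}^2=\norm{G^{\kappa+\alpha}v}^2
 \le s\ip{G^{\kappa+\alpha}}=sa\norm{\Pi^\alpha v}^2.
\]
As $a>s$, both $\Pi^\alpha v$ and $G^{\kappa+\alpha}v$ vanish. This
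contradicts Lemma~\ref{lem:strict}.

\smallskip
\emph{Step 2: $\lambda$ has only one cover contained in $\nu$.}
Let $I=I(\lambda)$, and write $[p,p']$ for the minor in the columns
$I-p+p'$, taken in increasing order. Two covers inside $\nu$ would give
$p_1<p_4-1$ in $I$, with $p_1+1,p_4\notin I$, such that $[p_1,p_1+1]$ and
$[p_4-1,p_4]$ are positive. Let $p_1<p_2<p_3<p_4$, with $p_2\notin I$ and
$p_3\in I$. Since $\Delta^\lambda=0$, the three-term relation is
\begin{equation}\label{eq:three}
 [p_3,p_2]\,[p_1,p_4]+[p_1,p_2]\,[p_3,p_4]=0.
\end{equation}
The choice $p_2=p_1+1$, $p_3=p_4-1$ shows that $[p_1,p_4]\ne0$. The
partition of $[p_1,p_4]$ therefore lies in $\nu$. For any $p_2$ and $p_3$,
it contains the partitions of $[p_1,p_2]$ and $[p_3,p_4]$, and these
strictly contain $\lambda$. All three minors are positive by
\eqref{eq:signs}, so $[p_3,p_2]<0$.

We can choose $p_3=p_2+1$, and then $\Delta^{\lambda-\eta}<0$ for some
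$\eta\in\Rem(\lambda)$. Thus $\lambda-\eta$ contains $\kappa$ but is not in
$\mathcal F$, which means that the removed box is addable to $\kappa$.
Lemma~\ref{lem:factor} and Step~1 give
$\Delta^\kappa\Delta^\lambda=\Delta^{\kappa+\eta}\Delta^{\lambda-\eta}\ne0$,
a contradiction.

\smallskip
\emph{Step 3: the single cover.}
Let $(i,j)$, $c$, $G$, and $H$ be as in Section~\ref{sec:single}. We have
$Gv=aHv$, so $\ip G=a\ip H>0$. The box $(i,j)$ is neither in $\kappa$ nor
addable to it. Hence at least one of $(i-1,j)$ and $(i,j-1)$ is a box of
$\lambda/\kappa$. If both are, Lemma~\ref{lem:two} gives $a\le s$.
Otherwise, after a sign twist, we may assume that only $(i-1,j)$ is. Then
$i\ge2$ and $\kappa_{i-1}=\kappa_i=j-1$. The numbers \eqref{eq:ts} satisfy
\[
 \sum_\alpha t_\alpha=a\ip G,\qquad\sum_\alpha s_\alpha=s\ip G.
\]
In view of Lemma~\ref{lem:one}, we reach a contradiction once we show that
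$t_\alpha\le s_\alpha$ for each $\alpha<c$.

Let $\mu$ be the union of $\kappa$ with the first $i-1$ rows of $\nu$, and
let $\widetilde\mu$ be its union with the first $i$ rows. Let $\pi$ be the
union of $\kappa$ with the first $j-1$ columns of $\nu$. Then
\[
 \mu\cap\pi=\widetilde\mu\cap\pi=\kappa,
 \qquad
 \mu\cup\pi=\lambda\subsetneq\widetilde\mu\cup\pi.
\]
By \eqref{eq:signs} and Lemma~\ref{lem:factor}, we first get
$\Delta^\pi\ne0$ and then $\Delta^\mu=0$. Thus $G^\mu v=aH^\mu v$, and
$\ip{G^\mu}>0$ because $\ip{G^\mu+H^\mu}>0$ by Lemma~\ref{lem:strict}.

Let $\alpha<c$. The corresponding box lies below row $i$, hence outside
$\mu$, so $\Pi^\alpha H^\mu=0$. Since $v$ is a common eigenvector,
$G^{\kappa+\alpha}v=a\Pi^\alpha v+ev$ for some real $e$. Pairing this
equation with $G^\mu v$ and with $Gv$ gives
\[
 \ip{G^\mu G^{\kappa+\alpha}}=e\ip{G^\mu},
 \qquad
 s_\alpha=t_\alpha+e\ip G.
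\]
The first equality and \eqref{eq:product} show that $e\ge0$. The second
then gives $t_\alpha\le s_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ and $U$ index the nonpositive and the positive entries of
$\mathbf u$. Put $x_r=u_r^{-1}$ on $U$ and $s=\sum_{r\in U}x_r$. For
$T\subseteq Q$, define
\[
 F_T=\sum_{\abs X=k,\ X\cap Q=T}x_X\proj_X^\lambda\succeq0.
\]
If $r\in Q\setminus T$, then $\abs T<q(\lambda)$, so $\lambda$ contains
every partition of $\abs T+1$. Apply Proposition~\ref{prop:key}, for all
$\kappa$ and $\nu$, to the letters $T\cup U\cup\{r\}$, with $r$ in the role
of $n$. It gives $F_T\preceq sF_{T+r}$.

Let $Z_p$ be the sum of $F_{Q\setminus R}\prod_{r\in R}\abs{u_r}$ over the
$p$-subsets $R$ of $Q$. Then, by \eqref{eq:main},
\[
 0\preceq(p+1)Z_{p+1}\preceq s\Bigl(\sum_{r\in Q}\abs{u_r}\Bigr)Z_p\preceq Z_p.
\]
By \eqref{eq:coordinate}, $\pcoord^\lambda(\mathbf u)$ is a positive
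multiple of $(Z_0-Z_1)+(Z_2-Z_3)+\cdots$, which proves the positivity.

For sharpness, let $q=q(\lambda)\le k<n$. Choose $(i,j)\notin\lambda$ with
$ij=q+1$, and put $\tau=(j^i)$ and $Y=[q+1]$. Then
$\tau\not\subseteq\lambda$, but $\tau$ with its corner removed lies in
$\lambda$. Consider the trace of $\proj_Y^\tau\proj_X^\lambda$ in the
regular representation. It vanishes if $Y\subseteq X$. If
$\abs{Y\setminus X}=1$, it is a positive multiple of the inner product of
$\chi^\tau$ and $\chi^\lambda$ on $\Sn_{X\cap Y}$, so it is positive and
independent of $X$. Take $u_r=\varepsilon z_r$ on $Y$ and $u_r=1$
elsewhere. As $\varepsilon\downarrow0$,
\[
 \tr\bigl(\proj_Y^\tau\pcoord^\lambda(\mathbf u)\bigr)
 =K\varepsilon\sum_{r\in Y}z_r+O(\varepsilon^2)
 \qquad\text{for some }K>0.
\]
So positivity fails for small $\varepsilon$ whenever $\sum_rz_r<0$. For
$\mathbf z=(-b/q,\ldots,-b/q,1)$ with $b>1$, there are $q$ negative
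entries, and the left-hand side of \eqref{eq:main} tends to $b$. For
$\mathbf z=(-1,\ldots,-1)$, there are $q+1$ negative entries, and it tends
to $0$.
\end{proof}

We can now extend \cite[Corollary~3.2]{Zhu} to all shapes.

\begin{corollary}\label{cor:wronskian}
Let $n\ge2$, let $g(t)=\prod_{h=1}^n(t-r_h)$ with $r_1<\cdots<r_n$, and let
$\xi$ be the largest zero of $g'$. Then
$\pcoord^\lambda(t-r_1,\ldots,t-r_n)\succeq0$ for every nonempty partition
$\lambda$ and every $t\ge\xi$.
\end{corollary}

\begin{proof}
Only the last parameter can be nonpositive. For $t\ge r_n$, condition
\eqref{eq:main} is trivial. For $\xi\le t<r_n$, it is equivalent to
$g'(t)/g(t)\le0$, which holds on this interval.
\end{proof}

\section{The staircase threshold}\label{sec:staircase}

We now take $T=\varnothing$ and work in an arbitrary unitary
representation. Let $\lambda\vdash k$ contain $(m,m-1,\ldots,1)$, where
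$m\ge2$. Every addable box $(i,j)$ has $i+j\ge m+2$, so
Corollary~\ref{cor:M} gives
\[
 M(\alpha):=M_+(\alpha)+M_-(\alpha)\ge m,\qquad\abs\alpha\le M(\alpha)
 \qquad(\alpha\in\Add(\lambda)).
\]
For $\eta\in\Rem(\lambda)$, put
$\phi_\eta(\alpha)=\sgn(\alpha-\eta)/M(\alpha)$. For $A=B+r$, define
\[
 \Theta_{B,r}=\sum_\eta\phi_\eta(J_{A,n})\,\proj_B^{\lambda-\eta}\proj_A^\lambda,
 \qquad
 \Phi_{B,r}=(r\,n)\,\Theta_{B,r}.
\]
The range of $\Phi_{B,r}$ lies in that of $\proj_{B+n}^\lambda$. By
Proposition~\ref{prop:resolvent} and the bound $\abs{\phi_\eta}\le1/m$,
\begin{equation}\label{eq:Phi}
 \sum_{r\in A}\Phi_{A-r,r}=\proj_A^\lambda,
 \qquad
 \Phi_{B,r}^*\Phi_{B,r}\preceq m^{-2}\proj_A^\lambda.
\end{equation}
The mixed products are controlled by a local estimate.

\begin{proposition}\label{prop:cross}
For every $(k+1)$-set $C\subseteq[n-1]$,
\[
 \Gamma:=\sum_{\substack{r,r'\in C\\r\ne r'}}
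 \Phi_{C-r-r',r}^*\,\Phi_{C-r-r',r'}
 \preceq\frac1m\sum_{r\in C}\proj_{C-r}^\lambda.
\]
\end{proposition}

\begin{proof}
The element $\Gamma\in\C[\Sn_{C+n}]$ commutes with $\Sn_C$. It therefore
acts by a scalar on each $\Sn_C$-constituent $S^\tau$ of an irreducible
$\Sn_{C+n}$-module $S^{\tau+\beta}$. This scalar is zero unless
$\tau=\lambda+\alpha$ for some $\alpha$. In that case we compute it by a
trace, to which the $k(k+1)$ summands contribute equally.

Write $B=C-r-r'$, $A=B+r$, and $\Theta=\Theta_{B,r}$, and order the letters
as $B,r,r',n$. Since $\Phi_{B,r'}=(r\,r')\Phi_{B,r}(r\,r')$, the summand is
$\Theta\,(r'\,n)\,\Theta\,(r\,r')$. Its diagonal entry at $v_{\mathsf t}$
vanishes unless $A$ fills $\lambda$. Suppose that it does, and that $r$ has
content $\eta$; there are $f^{\lambda-\eta}$ such tableaux. The operator
$\Theta(r'\,n)\Theta$ preserves the shape filled by $A$, so $(r\,r')$
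contributes only its diagonal entry $(\alpha-\eta)^{-1}$. Moreover,
$J_{A,n}=(r'\,n)J_{A,r'}(r'\,n)$. By \eqref{eq:young}, with
$\rho=(\beta-\alpha)^{-1}$, the diagonal entry of $\Theta(r'\,n)\Theta$ is
\[
 g_\eta=\rho^3\phi_\eta(\alpha)^2
 +\rho(1-\rho^2)\bigl(2\phi_\eta(\alpha)\phi_\eta(\beta)-\phi_\eta(\beta)^2\bigr).
\]
The second term is absent if $\abs{\beta-\alpha}=1$; otherwise
$\beta\in\Add(\lambda)$. Hence $\Gamma$ acts by
\[
 \frac{(k+1)f^\lambda}{f^{\lambda+\alpha}}\,\gamma,
 \qquad
 \gamma=\sum_\eta\frac{w_\lambda(\eta)\,g_\eta}{\alpha-\eta}.
\]
By \eqref{eq:branching}, it suffices to prove that $\gamma\le1/m$.

If $\abs{\beta-\alpha}=1$, then $\gamma=\pm\alpha/M(\alpha)^2\le1/m$.
Conjugating all partitions leaves $\gamma$ unchanged, so we may now assume
that $\delta=\alpha-\beta\ge2$. Let $K_+$ and $K_-$ be the sums of
$w_\lambda(\eta)/\abs{\alpha-\eta}$ over $\eta<\beta$ and over
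$\eta>\beta$, respectively. Then $K_++K_-=M(\alpha)$ and
\[
 \gamma=-\frac{\alpha}{\delta^3M(\alpha)^2}
 +\frac{\delta^2-1}{\delta^3M(\beta)}\,\Lambda,
 \qquad
 \Lambda=\frac\alpha{M(\beta)}+2-\frac{4K_+}{K_++K_-}.
\]
If $\alpha<0$, then $\Lambda\le2$ and
$\gamma\le(2\delta^2-1)/(\delta^3m)\le1/m$.

For $\alpha\ge0$, it is enough to show that
$\Lambda\le\delta^3/(\delta^2-1)$. Put $\theta=M_+(\beta)/M(\beta)$. The
box with content $\beta$ is not in the first row, so Corollary~\ref{cor:M}
gives $\beta=(2\theta-1)M(\beta)$ and $(1-\theta)M(\beta)\ge1$. Also
$M(\beta)\ge2$. The positive integers $\abs{\alpha-\eta}$ and
$\abs{\beta-\eta}$ differ by at most $\delta$, whence
\[
 K_+\ge\frac{\theta M(\beta)}{\delta+1},
 \qquad
 K_-\le(\delta+1)(1-\theta)M(\beta).
\]
Writing $L=(\delta+1)^2\ge9$, we obtain
\[
 \Lambda\le1+2\theta+\delta\min\{\tfrac12,1-\theta\}
 -\frac{4\theta}{L(1-\theta)+\theta}.
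\]
On $[0,\frac12]$, the derivative of the right-hand side is at least
$2-16L/(L+1)^2>0$. On $[\frac12,1]$, the right-hand side decreases. Thus
$\Lambda\le2+\delta/2-4/(L+1)$. This bound is $13/5<8/3$ for $\delta=2$ and
$111/34<27/8$ for $\delta=3$, and it is less than $\delta$ for
$\delta\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:staircase}]
For $m=1$, sufficiency is a case of Theorem~\ref{thm:main}. Let $m\ge2$,
write $G=G^\lambda$ and $H=H^\lambda$, and let $a_0$ be the right-hand side
of \eqref{eq:staircase}. Given a vector $v$, put
$z_B=\sum_{r\in[n-1]\setminus B}x_r\Phi_{B,r}v$. By \eqref{eq:Phi} and
Proposition~\ref{prop:cross}, we have $\sum_Bx_Bz_B=Gv$ and
\[
 \sum_Bx_B\norm{z_B}^2
 \le\sum_Ax_A\Bigl(\frac1{m^2}\sum_{r\in A}x_r
 +\frac1m\sum_{r\in[n-1]\setminus A}x_r\Bigr)\norm{\proj_A^\lambda v}^2
 \le a_0\ip G.
\]
Since $\ip G=\sum_Bx_B\ip{\proj_{B+n}^\lambda v,z_B}$, the Cauchy--Schwarz
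inequality gives $\ip G^2\le a_0\ip H\ip G$. Hence $G\preceq a_0H$, and
\eqref{eq:pencil} proves sufficiency.

In case (1), we have $m=1$ and $a_0=s$, and by a sign twist we may take
$\lambda=(k)$. Put $x_n=-s$, and let $v=(x_1,\ldots,x_n)$ in the
permutation representation. The entries of $v$ sum to zero, so
\[
 \norm{\proj_X^{(k)}v}^2
 =\sum_{r\notin X}x_r^2+\frac1k\Bigl(\sum_{r\notin X}x_r\Bigr)^2.
\]
Multiply by $\prod_{r\in X}x_r$ and sum over all $k$-sets $X\subseteq[n]$.
In terms of elementary symmetric polynomials, the result is
\[
 \ip{G-sH}=\frac{k+1}k\,e_1(v)\,e_{k+1}(v)=0.
\]
As $\ip G>0$, it follows that $\ip{aH-G}<0$ for $a<s$.

In case (2), we may take $\lambda=(l^m)$ with $l\ge m$, and all weights
equal to $1$. Let $\nu_p=(l^m,1^p)$. The central element
$\sum_X\proj_X^\lambda$ of $\C[\Sn_{k+p}]$ acts on $S^{\nu_p}$ by
\[
 \zeta_p=\binom{k+p}{k}\frac{f^\lambda}{f^{\nu_p}}
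 =\prod_{h=0}^{m-1}\frac{l+h+p}{l+h},
\]
by a trace computation and the hook length formula. Take $p=n-k$. On
$S^{\nu_{p-1}}\subseteq S^{\nu_p}$, the operator $aH-G$ is the scalar
$a(\zeta_p-\zeta_{p-1})-\zeta_{p-1}$. It is nonnegative exactly when
$a\ge(l+p-1)/m=a_0$.
\end{proof}

\section{Higher Octopus inequalities}\label{sec:octopus}

If $Z$ is central in $\C[\Sn_k]$ and $\abs X=k$, let $Z_X$ be the
corresponding central element of $\C[\Sn_X]$.

\begin{corollary}\label{cor:octopus}
Let $1\le k<n$, let $Z\succeq0$ be central in $\C[\Sn_k]$, and let
$x_1,\ldots,x_{n-1}\ge0$. Then
\[
 \Bigl(\sum_{r<n}x_r\Bigr)
 \sum_{\substack{B\subseteq[n-1]\\\abs B=k-1}}
 \Bigl(\prod_{r\in B}x_r\Bigr)Z_{B+n}
 \succeq
 \sum_{\substack{A\subseteq[n-1]\\\abs A=k}}
 \Bigl(\prod_{r\in A}x_r\Bigr)Z_A.
\]
\end{corollary}

\begin{proof}
The element $Z$ is a nonnegative combination of central idempotents. For
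each of these and for positive weights, apply Proposition~\ref{prop:key}
with $T=\varnothing$. Continuity extends the inequality to zero weights.
\end{proof}

The choice $k=2$, $Z=1-(1\,2)$ is the Octopus inequality of~\cite{CLR}. The
choice $Z=1-\proj^{(k)}$ gives an inequality for uniform shuffles of
$k$-element sets, the operators considered by Alon, Kozma, and
Puder~\cite{AKP}. For the symmetriser and the antisymmetriser,
Theorem~\ref{thm:staircase}(1) shows that the factor $\sum_rx_r$ is optimal
for every choice of positive weights.

\begin{remark}
We have not determined the exact one-parameter threshold for general shapes
and weights. Let $q=q(\lambda)<n$. It would be interesting to know whether
$a\ge e_q(\mathbf x)/e_{q-1}(\mathbf x)$ always implies
$\pcoord^\lambda(x_1^{-1},\ldots,x_{n-1}^{-1},-a^{-1})\succeq0$.
Theorem~\ref{thm:main} gives this for $q=1$. A positive answer in general
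would replace the coefficient $1/m$ of Theorem~\ref{thm:staircase} by
$1/q(\lambda)$ in a bound involving the sum of all the weights.
\end{remark}

\end{document}
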